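\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The isomorphism problem for graph braid groups]{Massey products and the isomorphism problem for graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Triple Massey products are used to recover a 3-connected graph from a nilpotent quotient of its $n$-braid group for $n\ge3$. By counting conjugating words in commutator relations, we then show that for $n\ge5$ the $n$-braid group of any graph with at least two essential vertices determines both the graph and $n$. This solves the isomorphism problem for graph braid groups of braid index at least 5.
\end{abstract}

\maketitle

\section{Introduction}

All graphs below are finite and connected, and loops and multiple edges are allowed. A vertex of degree at least 3 is {\em essential}. The $n$-point subsets of a graph $\Gamma$ form the configuration space $UC_n\Gamma$, whose fundamental group is the {\em graph $n$-braid group} $B_n\Gamma$. The products of $n$ pairwise disjoint closed cells form a locally CAT(0) cube complex $UD_n\Gamma\subset UC_n\Gamma$. The inclusion is a homotopy equivalence once every edge has been cut into at least $n+1$ pieces \cite{Ab,KKP}. So $B_n\Gamma$ carries the same information as the homotopy type of $UC_n\Gamma$.

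For $n\ge2$ this group sees more than the homotopy type of $\Gamma$. Its abelianization, computed by Ko and Park \cite{KP}, already reflects how one or two vertices can separate $\Gamma$. The {\em isomorphism problem} asks exactly when two graph braid groups are isomorphic. Some coincidences are evident. If $\Gamma$ has at most one essential vertex then $B_n\Gamma$ is free \cite{Gh}. If $\Gamma$ is a tree and $n\le3$ then $B_n\Gamma$ is free of a rank that depends only on $n$ and the degrees of the vertices \cite{FS}.

Sabalka \cite{Sa} solved the problem for trees and $n=4,5$ by rebuilding the tree from the cohomology ring. A preprint of An \cite{An} concerns cohomological rigidity for bunches of grapes, which are trees with loops attached. We have not seen it, and it may overlap with Theorem~\ref{thm:all} for those graphs. Their 2-braid groups, and the 4-braid groups of trees, are classified up to quasi-isometry in \cite{QI}. We know of no earlier reconstruction theorem for graphs that have a cycle through two essential vertices.

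For 3-connected graphs we use the method of Ko, La and Park \cite{KLP}. Their presentations contain relators $[u,\omega v\omega^{-1}]$, where $u$ and $v$ are braids located at different vertices. The cup product does not notice the conjugating word $\omega$, but the triple Massey product does, and they use this to decide when $B_4\Gamma$ is a right-angled Artin group. We use the information that such relators carry beyond the cup product to rebuild a 3-connected graph.

Call $\Gamma$ {\em 3-connected} if it is homeomorphic to a simple graph on at least four vertices that stays connected when any two vertices are deleted. Write $\gamma_4$ for the fourth term of the lower central series.

\begin{thm}\label{thm:massey}
Let $\Gamma$ and $\Gamma'$ be 3-connected and let $n,m\ge3$. If $B_n\Gamma/\gamma_4\cong B_m\Gamma'/\gamma_4$, or if $B_n\Gamma$ and $B_m\Gamma'$ have isomorphic profinite completions, then $\Gamma$ and $\Gamma'$ are homeomorphic.
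\end{thm}

For an arbitrary graph we examine the maximal product subgroups of the group itself and the conjugating words between them. As in \cite{KLP}, these words are told apart by cohomology classes of degree one. Their number turns out to be the number of edges in a cut of the graph, and this leads to our main result.

\begin{thm}\label{thm:all}
Let $n,m\ge5$, let $\Gamma$ have at least two essential vertices, and let $\Gamma'$ be any graph. Then $B_n\Gamma\cong B_m\Gamma'$ if and only if $n=m$ and $\Gamma$ is homeomorphic to $\Gamma'$.
\end{thm}

The remaining graphs give free groups, whose ranks are recalled in \S4. So the isomorphism problem is settled for braid indices at least 5. Trees show that Theorem~\ref{thm:all} fails for braid indices at most 3. For braid index 4 we settle only the 3-connected case.

The proof of Theorem~\ref{thm:all} rests on the embedding of $B_n\Gamma$ in a right-angled Artin group due to Crisp and Wiest \cite{CW}. Genevois \cite{Ge} used this embedding to study commuting braids, and Oh \cite{Oh} used maximal product subcomplexes as invariants of graph 2-braid groups; see also \cite{AOP}. The use of a distinguished family of subspaces of $H^1$ in the proof of Theorem~\ref{thm:massey} is modeled on resonance varieties \cite{Fa}.

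Theorem~\ref{thm:massey} is proved in \S2. The maximal product subgroups of $B_n\Gamma$ are found in \S3, where we also count the conjugating words between them. After some rank computations in \S4, the proof of Theorem~\ref{thm:all} occupies \S5.

\section{Triple Massey products and 3-connected graphs}

\subsection{Massey-trivial subspaces}
In this section cohomology has coefficients in a field $\mathbb F$ of characteristic different from 2. Let $G$ be a finitely generated group, let $U$ be a subspace of $H^1(G)$, and let $L$ be the dual of $U$. We call $U$ {\em Massey-trivial} if there is a homomorphism
$$\rho=1+\rho_1+\rho_2+\rho_3$$
from $G$ to the group of units of the truncated tensor algebra $\mathbb F\oplus L\oplus L^{\otimes2}\oplus L^{\otimes3}$ such that $\rho_1(g)\in L$ is evaluation at $g$.

To explain the name, choose a basis $\{\alpha_i\}$ of $U$. Up to sign, the coordinates of $\rho_2$ are cochains that bound the products $\alpha_i\cup\alpha_j$. The coordinates of $\rho_3$ bound the resulting representatives of $\langle\alpha_i,\alpha_j,\alpha_k\rangle$. So the condition says that all cup products on $U$ vanish, and that all triple Massey products on $U$ vanish for one common choice of bounding cochains; compare \cite{Dw}.

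The next lemma evaluates these products on a commutator relation, in the manner of \cite[\S2]{KLP}.

\begin{lem}\label{lem:eval}
Let $\rho$ be as above and let $y,c\in G$ commute.
\begin{enumerate}
\item $\rho_1(y)$ and $\rho_1(c)$ are linearly dependent.
\item If $\rho_1(y)=0$ and the tensor $\rho_2(y)$ is not symmetric, then $\rho_1(c)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The terms of degree 2 in $\rho(y)\rho(c)=\rho(c)\rho(y)$ give (1). If $\rho_1(y)=0$, the terms of degree 3 give $\rho_2(y)\otimes\rho_1(c)=\rho_1(c)\otimes\rho_2(y)$. When $\rho_1(c)\ne0$, this forces $\rho_2(y)$ to be a multiple of $\rho_1(c)\otimes\rho_1(c)$.
\end{proof}

\subsection{Labels and $Y$-moves}\label{ss:labels}
From now on $\Gamma$ has an essential vertex, and its vertices of degree 2 are suppressed. To form $UD_n\Gamma$ we cut each edge into $3(n+1)$ oriented pieces, called {\em segments}. Let $A$ be the right-angled Artin group generated by the segments, in which two generators commute if they are disjoint. Label each 1-cell of $UD_n\Gamma$ by the segment along which a point moves.

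\begin{pro}\label{pro:known}
{\rm (1) (Crisp--Wiest \cite{CW})} The labels define a local isometry from $UD_n\Gamma$ to the Salvetti complex of $A$. In particular $B_n\Gamma$ embeds in $A$. Every reduced word that represents the label of an edge path is the label of a homotopic edge path.\\
{\rm (2) (Ko--Park \cite{KP})} If $\Gamma$ is 3-connected and $n\ge2$, then $H_1(B_n\Gamma;\mathbb Z)$ is isomorphic to $H_1(\Gamma;\mathbb Z)\oplus\mathbb Z$ when $\Gamma$ is planar, and to $H_1(\Gamma;\mathbb Z)\oplus\mathbb Z/2$ otherwise.
\end{pro}

Adding up the paths traced by the $n$ points defines a homomorphism $h:B_n\Gamma\to H_1(\Gamma;\mathbb Z)$. It is onto, since we can put all the points on a given cycle and move each to the position of the next. We use $h$ to regard $H^1(\Gamma)$ as a subspace of $H^1(B_n\Gamma)$.

Let $a,b,c$ be three segments oriented away from a vertex $v$. The loop with label
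\begin{equation}\label{eq:Y}
a^{-1}c\,b^{-1}a\,c^{-1}b
\end{equation}
exchanges two points near $v$, while the other points rest outside a small star around $v$. Any element of $B_n\Gamma$ freely homotopic to such a loop is a {\em $Y$-move at $v$}. The 2-braid group of a star is generated by $Y$-moves \cite{FS}.

\begin{lem}\label{lem:kernel}
If $\Gamma$ is 3-connected and $n\ge2$, then the kernel of $h$ is the subgroup $N$ generated by all $Y$-moves.
\end{lem}
\begin{proof}
The subgroup $N$ is normal and lies in the kernel. A configuration that avoids the vertices is determined, up to a contractible choice, by the number of points on each edge. Every path between such configurations is homotopic to a product of {\em turns}, in each of which one point passes through a vertex from an edge $e$ to an edge $e'$.

Let $\Pi$ be the fundamental groupoid of $\Gamma$ based at the midpoints of the edges. It is generated by the turns $(e,e')$, subject to $(e,e')(e',e'')=(e,e'')$ at each vertex. These relations continue to hold in the presence of $n-1$ resting points.

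Now consider two turns made by two different points. If they occur at different vertices, they can be made in either order. If they occur at the same vertex, the two orders differ by a loop of two points in a star, which lies in $N$. Hence the turns define a functor from $\Pi^n$ to the fundamental groupoid of $UC_n\Gamma$ modulo $N$, and this functor is invariant under permutations of the factors.

Take a base configuration with all its points on one edge. Every product of turns lifts to $\Pi^n$, so we obtain a surjection $\pi_1(\Gamma)^n\to B_n\Gamma/N$ that is the same on all $n$ factors. Since the factors commute, it induces a surjection $H_1(\Gamma;\mathbb Z)\to B_n\Gamma/N$. The composite of this surjection with $h$ is the identity, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:massey}}
Let $\Gamma$ be 3-connected. For a vertex $v$, let $W_v\subset H^1(\Gamma)$ consist of the classes that vanish on $\Gamma-v$. Equivalently, $W_v$ is spanned by the duals of the segments at $v$.

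\begin{lem}\label{lem:W}
Let $n\ge3$. A subspace $U\subset H^1(B_n\Gamma)$ of dimension at least 2 is Massey-trivial if and only if it is contained in some $W_v$.
\end{lem}
\begin{proof}
The segments at $v$ generate a free group $F_v$, which is a retract of $A$. Every class in $W_v$ is pulled back along $B_n\Gamma\to A\to F_v$. On a free group $\rho$ can be defined generator by generator, so every subspace of $W_v$ is Massey-trivial.

Conversely, suppose that $\rho$ is given for $U$. A $Y$-move $y$ at $v$ commutes with the group $C_y$ of braids of the other $n-2\ge1$ points outside the star of $v$. Since $\Gamma-v$ is connected, we have $h(C_y)=H_1(\Gamma-v;\mathbb Z)$.

We first show that $\rho_1$ vanishes on $N$. Suppose it does not. By Proposition~\ref{pro:known}(2), $\Gamma$ is planar and the $Y$-moves span a line in $H_1(B_n\Gamma;\mathbb F)$. Each $Y$-move is nonzero there, because a planar embedding turns it into a classical braid of exponent sum $\pm1$. So $\rho_1$ sends all $Y$-moves to nonzero vectors of a single line in $L$. By Lemma~\ref{lem:eval}(1), it sends every $C_y$ into the same line. The groups $H_1(\Gamma-v;\mathbb Z)$ span $H_1(\Gamma;\mathbb Z)$, since a cycle through all the vertices has a chord. By Lemma~\ref{lem:kernel}, the whole image of $\rho_1$ lies in the line. This contradicts $\dim U\ge2$.

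Therefore $U\subset H^1(\Gamma)$, and $\rho_2$ is additive on $N$. Choose $g,g'$ such that $\xi=\rho_1(g)$ and $\xi'=\rho_1(g')$ are independent. Then $\rho_2([g,g'])=\xi\otimes\xi'-\xi'\otimes\xi$ is not symmetric. By Lemma~\ref{lem:kernel}, $[g,g']$ is a product of $Y$-moves. So $\rho_2(y)$ is not symmetric for some $Y$-move $y$, say at $v$. Lemma~\ref{lem:eval}(2) gives $\rho_1(C_y)=0$, which means that $U\subset W_v$.
\end{proof}

Write $d_v$ for the degree of $v$. For distinct vertices $u$ and $v$, both $\Gamma-v$ and $\Gamma-\{u,v\}$ are connected. Comparing Euler characteristics gives
$$\dim W_v=d_v-1\ge2,\qquad
\dim(W_u\cap W_v)=\begin{cases}1&\text{if $u$ and $v$ are adjacent,}\\0&\text{otherwise.}\end{cases}$$
So the vertices of $\Gamma$ correspond bijectively to the maximal Massey-trivial subspaces of dimension at least 2, and two vertices are adjacent exactly when their subspaces meet nontrivially.

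Now take $\mathbb F=\mathbb F_3$. Every $\rho$ then has values in a finite group of nilpotency class at most 3. Hence $H^1(B_n\Gamma)$ and its Massey-trivial subspaces are determined by $B_n\Gamma/\gamma_4$, and also by the profinite completion of $B_n\Gamma$. This proves Theorem~\ref{thm:massey}.

\section{Product subgroups and conjugating words}

\subsection{Supports}
For a union $\Lambda$ of segments, let $A_\Lambda\subset A$ be generated by the segments in $\Lambda$, and let $A_\Lambda^\perp$ be generated by those disjoint from $\Lambda$. The components of $\Lambda$ give the irreducible direct factors of $A_\Lambda$. We need three facts about right-angled Artin groups.

\begin{pro}\label{pro:raag}
Let $H$ be a nontrivial subgroup of $A$.\\
{\rm (1) (\cite[\S3]{AM})} There is a smallest $\Lambda$, called the {\em support} of $H$, such that $H$ is conjugate into $A_\Lambda$. If both $H$ and $a^{-1}Ha$ lie in this $A_\Lambda$, then $a\in A_\Lambda\times A_\Lambda^\perp$.\\
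{\rm (2) (\cite[\S6]{MO})} If the support of $H$ is connected, then some element of $H$ has the same support.\\
{\rm (3) (\cite{Se})} If $\Lambda$ is connected and $g\in A_\Lambda$ has support $\Lambda$, then the centralizer of $g$ in $A_\Lambda$ is cyclic.
\end{pro}

A subgroup of $\pi_1(UD_n\Gamma,c)$ with support $\Lambda$ is {\em reduced} if its labels lie in $A_\Lambda$. Its elements are then represented by loops in which only the points of $c\cap\Lambda$ move, and these points stay in $\Lambda$.

\begin{lem}\label{lem:support}
Let $H$ be a nontrivial subgroup of $B_n\Gamma$ with support $\Lambda$.
\begin{enumerate}
\item $H$ becomes reduced after the base point is moved along a suitable path.
\item If $\omega$ is an edge path such that $H$ and $\omega^{-1}H\omega$ are both reduced, then $\omega\simeq\omega_1\omega_2$, where $\omega_1$ moves points only in $\Lambda$ and $\omega_2$ moves points only in $\Gamma-\Lambda$.
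\item If $\Lambda$ is connected, then $H$ is not a direct product of two nontrivial groups, and $H$ is either cyclic or centerless.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The universal cover $X$ of $UD_n\Gamma$ is a convex subcomplex of the universal cover of the Salvetti complex. The group $H$ preserves $X$, and it also preserves a convex subcomplex $Y$ whose labels all lie in $\Lambda$. Choose vertices $p\in X$ and $q\in Y$ at minimal distance. For every $g\in H$, the hyperplanes that separate $gp$ from $gq$ are those that separate $X$ from $Y$. A hyperplane separating $p$ from $gp$ is not one of these, so it separates $q$ from $gq$ and its label lies in $\Lambda$. Hence $H$ is reduced at $p$.

(2) This follows from Proposition~\ref{pro:raag}(1) and Proposition~\ref{pro:known}(1).

(3) By Proposition~\ref{pro:raag}, $H$ has an element $g$ all of whose nontrivial powers have cyclic centralizer in $H$. In a product of two nontrivial torsion-free groups, every centralizer contains $\mathbb Z^2$. If $H$ has a nontrivial center, then a nontrivial power of $g$ is central and $H$ is cyclic.
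\end{proof}

The lemma applies equally to the braid groups of a sufficiently subdivided subgraph $K$. Since $A_K$ is a retract of $A$, supports computed in $K$ and in $\Gamma$ agree.

\subsection{Subgroups attached to a cut}
In the rest of \S3 we assume that $n\ge5$ and that the set $V$ of essential vertices has at least two elements. For $S\subset V$ put $\bar S=V-S$. Let $\Gamma[S]$ be the subcomplex spanned by $S$, and let $\beta(S)$ be its first Betti number. The edges between $S$ and $\bar S$ are the {\em cut edges} of $S$, and $\delta(S)$ is their number.

We call $S$ a {\em side} if $\Gamma[S]$ and $\Gamma[\bar S]$ are nonempty and connected. Sides are exactly the sets obtained by deleting one edge from a spanning tree of $\Gamma[V]$. Hence any two vertices of $V$ are separated by a side, and every side contains a side with just one element. A side $S$ is {\em tight} if $\beta(S)>0$ and $\beta(T)<\beta(S)$ for every side $T\subsetneq S$.

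For a side $S$, let $K_S$ be the union of $\Gamma[S]$, the pendant edges at $S$, and the third of each cut edge that is nearest to $S$. Then $K_S$ and $K_{\bar S}$ are disjoint connected graphs. For $x=(S,k)$ put
$$P_x=B_kK_S,\qquad Q_x=B_{n-k}K_{\bar S},\qquad D_x=P_x\times Q_x.$$
By Proposition~\ref{pro:known}(1), $D_x$ is a subgroup of $B_n\Gamma$, well defined up to conjugacy. Let
$$\mathcal B=\{(S,k)\mid 2\le k\le n-2\}\cup\{(S,1)\mid S\text{ is tight}\}\cup\{(S,n-1)\mid\bar S\text{ is tight}\},$$
where $S$ ranges over the sides. Order $\mathcal B$ by setting $(S,k)\le(T,j)$ if $S\subset T$ and $k\le j$. The involution $(S,k)^*=(\bar S,n-k)$ reverses the order, and $Q_x=P_{x^*}$.

Since $K_S$ has an essential vertex, $B_kK_S$ maps onto the symmetric group on $k$ letters \cite{Ab}. As $n\ge5$, at most one of $P_x$ and $Q_x$ is cyclic.

\begin{lem}\label{lem:P}
Let $x=(S,k)\in\mathcal B$, and let $\Lambda\subset K_S$ be the support of $P_x$. Choose the base configuration in $K_S$ so that $P_x$ is reduced. Let $\Omega$ be the component of $\Gamma-\Lambda$ that contains $K_{\bar S}$.
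\begin{enumerate}
\item $\Lambda$ is connected and contains all $k$ points, and $\Omega\cap V=\bar S$.
\item The normalizer of $P_x$ in $B_n\Gamma$ is $D_x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The nontrivial group $P_x$ permutes the $k$ points transitively, so they lie in one component of $\Lambda$. By minimality of $\Lambda$ there is no other component.

Suppose $k\ge2$. Then $P_x$ contains a $Y$-move at every $v\in S$. The word \eqref{eq:Y} is cyclically reduced, so $S\subset\Lambda$ and $\Omega\cap V=\bar S$.

Suppose $k=1$. Then $\Lambda$ contains every cycle of $K_S$. Both $\Omega$ and $\Gamma-\Omega$ are connected, so $V-\Omega$ is a side. It is contained in $S$ and has the same value of $\beta$. Since $S$ is tight, $V-\Omega=S$.

(2) By Lemma~\ref{lem:support}(2), an element of the normalizer is the product of a loop of $k$ points in $\Lambda$ and a loop of $n-k$ points in $\Omega$. The first lies in $P_x$. By (1), $\Omega$ is obtained from $K_{\bar S}$ by lengthening some pendant edges, so the second lies in $Q_x$.
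\end{proof}

For $x,y\in\mathcal B$, a path $\omega$ with $\omega^{-1}P_x\omega\subset P_y$ gives the relations
$$[\omega^{-1}p\,\omega,\ q]=1\qquad(p\in P_x,\ q\in Q_y).$$
We count the essentially different conjugating words $\omega$. Let $\mu(x,y)$ be the number of $P_y$-conjugacy classes of subgroups of $P_y$ that are conjugate to $P_x$ in $B_n\Gamma$.

\begin{lem}\label{lem:mu}
Let $x=(S,k)$ and $y=(T,j)$ be in $\mathcal B$.
\begin{enumerate}
\item $\mu(x,y)>0$ if and only if $x\le y$.
\item If $x\le y$ and $k=j$, then $\mu(x,y)=1$.
\item If $S=T$ and $j=k+1$, then $\mu(x,y)=\delta(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $x\le y$, and let $e$ be a cut edge of $S$. Shorten the pendant edge $e\cap K_S$ of $K_S$ by an isotopy. Then bring $j-k$ points from $K_{\bar S}$ along $e$ into the part that has been vacated, and move the other $n-j$ points of $K_{\bar S}$ into $K_{\bar T}$. This gives a path $\omega_e$ with $\omega_e^{-1}P_x\omega_e\subset P_y$. So $\mu(x,y)>0$.

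In case (3), let $e^*\in H^1(B_n\Gamma;\mathbb Z)$ count with signs the passages through the midpoint of $e$. It vanishes on $D_x$ and on $D_y$. Suppose that distinct cut edges $e$ and $e'$ gave conjugate subgroups of $P_y$. Then $\omega_e\,p\,\omega_{e'}^{-1}$ would normalize $P_x$ for some $p\in P_y$. But $e^*$ takes the value $\pm1$ on this loop, contrary to Lemma~\ref{lem:P}(2). So $\mu(x,y)\ge\delta(S)$. Here $e^*$ detects the conjugating word just as the middle entry of the Massey product does in \cite[\S2.2]{KLP}.

For the remaining assertions, let $H\subset P_y$ be conjugate to $P_x$. Take $\Lambda$, $\Omega$ and the base configuration $c$ as in Lemma~\ref{lem:P}. The support of $H$ is $\Lambda$, so $\Lambda\subset K_T$. Applying Lemma~\ref{lem:support}(1) in $K_T$, we may assume that $H$ is reduced at a configuration $c'$ with $j$ points in $K_T$ and $n-j$ points in $K_{\bar T}$. Write $H=\omega^{-1}P_x\omega$ with $\omega\simeq\omega_1\omega_2$ as in Lemma~\ref{lem:support}(2).

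It follows that $c'$ has $k$ points in $\Lambda$ and $n-k$ points in $\Omega$. Hence $k\le j$. The connected graph $K_{\bar T}$ misses $\Lambda$ and contains a point of $c'$, so it lies in $\Omega$. Thus $\bar T\subset\bar S$, which proves (1).

After retracing $\omega_1$ inside $K_T$, we may assume that $c'\cap\Lambda=c\cap\Lambda$. Then $H$ consists of the loops of $P_x$ in $\Lambda$, together with $j-k$ resting points in $K_T\cap\Omega$. Its conjugacy class in $P_y$ depends only on how these points are distributed among the components of $K_T\cap\Omega$. In case (2) there are no such points. In case (3) there is one, and $K_T\cap\Omega$ consists of at most one arc in each cut edge.
\end{proof}

\subsection{Maximal product subgroups}
A {\em product subgroup} is a subgroup that is the direct product of two nontrivial groups.

\begin{lem}\label{lem:max}
The maximal product subgroups of $B_n\Gamma$ are the conjugates of the groups $D_x$ with $x\in\mathcal B$. For $x,y\in\mathcal B$, the group $D_x$ is conjugate into $D_y$ only if $y\in\{x,x^*\}$.
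\end{lem}
\begin{proof}
Let $H$ be a product subgroup, which we may take to be reduced. By Lemma~\ref{lem:support}(3), its support $\Lambda$ is disconnected. Each component of $\Lambda$ carries a nontrivial braid, so it is not an arc and it contains an essential vertex of $\Gamma$.

Take a maximal forest among the edges of $\Gamma[V]$ that lie entirely in $\Lambda$, and extend it to a spanning tree of $\Gamma[V]$. Deleting one of the added edges gives a side $S$ none of whose cut edges lies entirely in $\Lambda$. We can choose this edge so that both $S$ and $\bar S$ meet $\Lambda$. The loops of $H$ avoid some interior point of each cut edge. Hence $H$ is conjugate into a group $D_{(S,k)}$ whose two factors are nontrivial.

If $k=1$, choose a tight side $T\subset S$ with $\beta(T)=\beta(S)$. Then $K_T\subset K_S$ is a homotopy equivalence and $K_{\bar S}\subset K_{\bar T}$, so $D_{(S,1)}\subset D_{(T,1)}$. The case $k=n-1$ is symmetric. Thus $H$ is conjugate into $D_x$ for some $x\in\mathcal B$.

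Now suppose that $gD_xg^{-1}\subset D_y$ with $x,y\in\mathcal B$. The support of a subgroup of $D_y$ is the disjoint union of the supports of its two projections. So Lemma~\ref{lem:P}(1) shows that
\begin{equation}\label{eq:factor}
\text{a conjugate of $P_x$ that lies in $D_y$ lies in $P_y$ or in $Q_y$.}
\end{equation}
The same holds for $Q_x$. No element of $\mathcal B$ is above both $x$ and $x^*$. So after replacing $y$ by $y^*$ if necessary, Lemma~\ref{lem:mu}(1) gives $x\le y$ and $x^*\le y^*$, that is, $x=y$. Then Lemma~\ref{lem:mu}(2) gives $gP_xg^{-1}=P_x$, and so $g\in D_x$. This proves both maximality and the last assertion.
\end{proof}

\begin{lem}\label{lem:f}
Let $m\ge5$, let $\Gamma'$ have at least two essential vertices, and use primes for the objects attached to $B_m\Gamma'$. An isomorphism $\theta:B_n\Gamma\to B_m\Gamma'$ induces an isomorphism of ordered sets $f:\mathcal B\to\mathcal B'$ such that
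$$f(x^*)=f(x)^*,\qquad P'_{f(x)}\cong P_x,\qquad \mu'(f(x),f(y))=\mu(x,y)\ \text{ for }x<y.$$
\end{lem}
\begin{proof}
By Lemma~\ref{lem:max}, after a conjugation $\theta$ maps $D_x$ onto some $D'_{x'}$, and $x'$ is unique up to the involution. By Lemma~\ref{lem:support}(3), each factor is directly indecomposable and is either cyclic or centerless.

If no factor is cyclic, then $\theta$ maps factors to factors, because a decomposition of a centerless group into indecomposable direct factors is unique. If one factor is cyclic, then it is the center of $D_x$, and the other factor is isomorphic to the quotient by the center. In both cases the factors of $D_x$ are matched with those of $D'_{x'}$. This defines a bijection $f$ with the first two properties. Moreover $\theta(P_x)$ is conjugate to $P'_{f(x)}$ whenever $Q_x$ is not cyclic.

Let $x<y$. If $P_y$ were cyclic, then $D_y$ would normalize a conjugate of $P_x$ and so be conjugate into $D_x$, contrary to Lemma~\ref{lem:max}. So $P_y$ is not cyclic. Since $y^*<x^*$, neither is $Q_x$. Therefore $\theta$ respects the conjugacy class of $P_x$ and that of the pair $Q_y\subset D_y$. By \eqref{eq:factor}, $\mu(x,y)$ is the number of $D_y$-conjugacy classes of conjugates of $P_x$ that lie in $D_y$ but not in $Q_y$. So $\mu$ is preserved, and $f(x)<f(y)$ by Lemma~\ref{lem:mu}(1). The same argument applies to $\theta^{-1}$.
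\end{proof}

\section{Ranks and Euler characteristics}

Let $v$ be an essential vertex of degree $d$ that carries $\ell$ loops. The graph made of $\ell$ loops and $d-2\ell$ pendant edges at one vertex has a free $k$-braid group. We denote its rank by $r_k(v)$.

\begin{pro}\label{pro:rank}
Let $K$ be a graph with $e$ edges and at least one essential vertex.\\
{\rm (1) (Gal \cite{Ga})} We have
$$\sum_{k\ge0}\chi(B_kK)\,t^k=(1-t)^{-e}\prod_v\bigl(1-(d_v-1)t\bigr),$$
where $v$ ranges over all vertices.\\
{\rm (2) (Ko--Park \cite{KP})} If $K$ is a tree with loops attached, then $b_1(B_kK)=\sum_v r_k(v)$, where $v$ ranges over the essential vertices.
\end{pro}

The coefficient of $t^2$ in (1) is
\begin{equation}\label{eq:chi}
\chi(B_2K)=\frac{\chi(K)(\chi(K)+1)}2-\sum_v\binom{d_v-1}2.
\end{equation}
For a single essential vertex, (1) becomes
\begin{equation}\label{eq:r}
\sum_{k\ge0}r_k(v)\,t^k=\frac1{1-t}+\frac{(d-1)t-1}{(1-t)^{d-\ell}}.
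\end{equation}

\begin{lem}\label{lem:rank}
Let $v$ and $v'$ be essential vertices, possibly of different graphs.
\begin{enumerate}
\item The numbers $r_1(v)$ and $r_2(v)$ determine the degree of $v$ and its number of loops.
\item If at least two edges at $v$ are not loops, then $a_j(v)=r_j(v)-r_{j-1}(v)$ is strictly increasing for $j\ge1$.
\item If $v$ has no loops and some edge at $v'$ is not a loop, then
$$(r_2(v),r_3(v))\ne(r_1(v'),r_2(v')).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $r_1(v)=\ell$, and \eqref{eq:chi} gives $r_2(v)-r_1(v)=\binom{d-1}2-\binom\ell2$.

(2) Put $e=d-\ell$, so that $e\ge3$. For $j\ge2$, \eqref{eq:r} gives
$$a_j(v)-a_{j-1}(v)=\binom{j+e-4}{j-1}\Bigl(d-1-\frac{j+e-3}j\Bigr).$$
This is positive because $(j+e-3)/j\le e-2<d-1$.

(3) By \eqref{eq:r}, $r_2(v)=\binom{d-1}2$ and $r_3(v)-r_2(v)=2\binom d3$. Let $v'$ have degree $d'$ and $\ell'$ loops, so that $d'\ge2\ell'+1$. If the two pairs were equal, then $\ell'=\binom{d-1}2$ and
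$$\frac{2d\ell'}3=2\binom d3=\binom{d'-1}2-\binom{\ell'}2\ge\frac{\ell'(3\ell'-1)}2.$$
Hence $4d\ge9\binom{d-1}2-3$, which forces $d=3$. Then $\binom{d'-1}2=2$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

Only the ``only if'' part needs proof. Assume that $B_n\Gamma\cong B_m\Gamma'$. This group contains $\mathbb Z^2$, so it is not free, and $\Gamma'$ also has at least two essential vertices. Let $f:\mathcal B\to\mathcal B'$ be given by Lemma~\ref{lem:f}. The main point is that $f$ cannot confuse adding a point with adding a vertex.

\subsection{Separating points from vertices}
A {\em cover} is a pair $x<y$ with no element in between. If $(S,k)<(T,j)$ with $S\ne T$ and $k\ne j$, then $(S,k+1)$ or $(T,k)$ belongs to $\mathcal B$ and lies in between. So every cover is either {\em vertical}, of the form $(S,k)<(S,k+1)$, or {\em horizontal}, of the form $(S,k)<(T,k)$.

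A {\em square} consists of covers $x<y<w$ and $x<z<w$ with $y\ne z$. Either all four covers are horizontal, or the square has the form $\{S,T\}\times\{k,k+1\}$. In both cases opposite covers are of the same kind. A cover or square in $\mathcal B$ is {\em inner} if all its second coordinates lie between 2 and $n-2$, and similarly for $\mathcal B'$.

\begin{lem}\label{lem:vertical}
Either $f$ and $f^{-1}$ both send inner vertical covers to vertical covers, or $n=m=5$ and $\Gamma$ is homeomorphic to $\Gamma'$.
\end{lem}
\begin{proof}
Call a side $S$ {\em good} if $f$ sends the inner vertical covers over $S$ to vertical covers. If $S$ is good, then so is $\bar S$. Using squares, we see that so is every side comparable with $S$. Choose a side $\{u\}\subset S$. Every side or its complement contains $u$. So if one side is good, then all sides are good. We distinguish three cases.

(i) Assume that $\delta(S)\ge2$ for some side $S$. By Lemma~\ref{lem:mu}, this happens if and only if some cover has $\mu\ge2$, and every such cover is vertical. So $S$ is good. Moreover $\Gamma'$ also belongs to this case, and the same argument applies to $f^{-1}$.

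In the other cases, deleting the loops from $\Gamma[V]$ leaves a tree $\mathcal T$, and likewise for $\Gamma'$.

(ii) Assume that $\mathcal T$ is not a path. This happens if and only if there are three disjoint sides, or equivalently elements $x_1,x_2,x_3\in\mathcal B$ with $x_i\le x_j^*$ for $i\ne j$. So $\Gamma'$ also belongs to this case.

Let $S_1,S_2,S_3$ be three branches of $\mathcal T$ at one vertex, and let $2\le k\le n-3$. The cover $(S_1,k)<(S_1,k+1)$ spans a square with each of the covers $(S_1,k)<(\bar S_2,k)$ and $(S_1,k)<(\bar S_3,k)$. In a tree, the sides between two given sides are totally ordered. Hence every square of $\mathcal B'$ has vertical covers. If the image of the first cover were horizontal, the images of the other two would be distinct vertical covers with the same lower end, which is impossible. So $S_1$ is good, and the same argument applies to $f^{-1}$.

(iii) Assume that $\mathcal T$ is a path $v_1,\ldots,v_N$. Then the tree of $\Gamma'$ is a path $v'_1,\ldots,v'_{N'}$. There are no squares exactly when $N=2$. In that case $N'=2$ and all covers are vertical. So let $N,N'\ge3$, and put $S_i=\{v_1,\ldots,v_i\}$.

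The elements $(S_i,k)$ form one of the two components of $\mathcal B$, and the involution exchanges the components. We may assume that $f$ sends this component to that of the elements $(S'_i,k)$, and we consider only squares in these components. Each has the form $\{S_{i-1},S_i\}\times\{j-1,j\}$, and we call $j$ its {\em height}. On each square, $f$ either preserves the two kinds of covers or exchanges them. It behaves alike on squares that share a cover, hence on all inner squares. If $f$ and $f^{-1}$ both preserve the kinds on inner squares, we are done. So by symmetry assume that $f$ exchanges them.

For a square $x<y,z<w$, put
$$\Delta=b_1(P_x)-b_1(P_y)-b_1(P_z)+b_1(P_w),$$
and define $\Delta^*$ in the same way with $Q$ in place of $P$. Both numbers are preserved by $f$. For the square $\{S_{i-1},S_i\}\times\{j-1,j\}$, Proposition~\ref{pro:rank}(2) gives $\Delta=a_j(v_i)$ and $\Delta^*=a_{n+1-j}(v_i)$. By Lemma~\ref{lem:rank}(2),
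\begin{equation}\label{eq:sign}
\operatorname{sign}(\Delta-\Delta^*)=\operatorname{sign}(2j-n-1).
\end{equation}

The inner squares with a fixed $i$ have heights $3,\ldots,n-2$, and their images all have the same height. So \eqref{eq:sign} takes the same value at $j=3$ and at $j=n-2$, which forces $n=5$. Now all inner squares have height 3 and sign 0, while their images have distinct heights. Only one height has sign 0, so $N=3$. The image of the unique inner square has height $(m+1)/2$, so it is inner. Thus $f^{-1}$ also exchanges the kinds on inner squares, and we get $m=5$ and $N'=3$.

We now have
$$f(S_1,2)=(S'_1,2),\qquad f(S_1,3)=(S'_2,2),\qquad f(S_2,2)=(S'_1,3).$$
The only possible element below $(S_1,2)$ is $(S_1,1)$, and it is present exactly when $v_1$ has a loop. So $v_1$ and $v'_1$ have the same $r_1$ and $r_2$. By Lemma~\ref{lem:rank}(1), they have the same degree and the same number of loops. The involution gives the same conclusion for $v_3$ and $v'_3$.

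The elements below $(S'_1,3)$ form a chain, and hence so do those below $(S_2,2)$. If $v_2$ had a loop, these would include the incomparable elements $(S_2,1)$ and $(S_1,2)$. So $v_2$ has no loops, and by symmetry neither has $v'_2$. Finally
$$r_2(v_1)+r_2(v_2)=r_3(v'_1)=r_3(v_1)=r_2(v'_1)+r_2(v'_2),$$
so $v_2$ and $v'_2$ have the same degree. Therefore $\Gamma$ is homeomorphic to $\Gamma'$.
\end{proof}

From now on we assume the first alternative of Lemma~\ref{lem:vertical}.

\begin{lem}\label{lem:level}
We have $n=m$, and $f(S,k)=(f_0(S),k)$ for a bijection $f_0$ between the sides of $\Gamma$ and those of $\Gamma'$ that preserves inclusions and complements in both directions.
\end{lem}
\begin{proof}
Since $n\ge5$, each inner horizontal cover lies in a square with two inner vertical covers. So $f$ sends inner horizontal covers to horizontal covers, and so does $f^{-1}$.

Let $S$ be tight. The chain $(S,1)<(S,2)<(S,3)$ is mapped to a chain of the form $z<(T,j)<(T,j+1)$, where $j\le m-2$. Suppose that $z=(T_0,j)$. The horizontal cover $z<(T,j)$ has a vertical preimage, so it is not inner and $j=1$. Then both $(T,1)$ and $(T_0,2)$ lie between $z$ and $(T,2)$. This is impossible, because only one element lies between $(S,1)$ and $(S,3)$. Using the involution and the symmetry between $\Gamma$ and $\Gamma'$, we conclude that $f$ and $f^{-1}$ preserve all vertical covers.

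Hence $f(S,k)=(f_0(S),k+c(S))$ for some integers $c(S)$ and a bijection $f_0$ with the stated properties. Since horizontal covers are preserved, $c(S)=c(\{v\})$ for every side $\{v\}\subset S$. The side $\{v\}$ is minimal, so $f_0(\{v\})=\{v'\}$ for some vertex $v'$.

The lowest element over $\{v\}$ has second coordinate 1 if $v$ has a loop, and 2 otherwise. The same is true of $v'$, so $|c(\{v\})|\le1$. If $c(\{v\})=-1$, then $v$ has no loops and $(r_2(v),r_3(v))=(r_1(v'),r_2(v'))$, contrary to Lemma~\ref{lem:rank}(3). The value $1$ is excluded in the same way. So $c=0$, and $f(x^*)=f(x)^*$ gives $n=m$.
\end{proof}

\subsection{Recovering the graph}
For $U\subset V$ define the weight $w(U)=\sum_{v\in U}\binom{d_v-1}2$. Every essential vertex has positive weight, and its weight determines its degree. The bijection $f_0$ preserves the following three functions of a side $S$.
\begin{enumerate}
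\item[(a)] $\delta(S)$, since it equals $\mu((S,2),(S,3))$ by Lemma~\ref{lem:mu}(3).
\item[(b)] $\beta(S)$, since it is the largest rank of a free group $P_{(T,1)}$ with $T\subset S$ tight, and is 0 if there is no such $T$.
\item[(c)] $w(S)$, since by \eqref{eq:chi} it is determined by $\chi(P_{(S,2)})$ and $\chi(K_S)=1-\beta(S)$.
\end{enumerate}
The next lemma finishes the proof of Theorem~\ref{thm:all}.

\begin{lem}
The bijection $f_0$ is induced by a homeomorphism $\Gamma\to\Gamma'$.
\end{lem}
\begin{proof}
We use repeatedly that if $\Gamma[U]$ is nonempty and connected, then the vertex sets of the components of $\Gamma[\bar U]$ are sides.

We first match the essential vertices. Adding the weights of a side and of its complement shows that $w(V)=w'(V')$. For $v\in V$, let $C_1,\ldots,C_s$ be the vertex sets of the components of $\Gamma[V-\{v\}]$. The sides $f_0(C_i)$ are disjoint, so
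$$R(v)=V'-\bigcup_i f_0(C_i)$$
has weight $w(v)>0$. A side $S$ that misses $v$ lies in some $C_i$, so $f_0(S)$ misses $R(v)$. Taking complements, we see that $R(v)\subset f_0(S)$ whenever $v\in S$.

In each of the two graphs, any two essential vertices are separated by a side. So $R(v)$ is a single vertex and $R$ is injective. Since the total weights agree, $R$ is a bijection. It preserves degrees and induces $f_0$. We use it to identify $V$ with $V'$.

Next we match the edges. Let $\Gamma[U]$ be nonempty and connected, and now let the $C_i$ be the vertex sets of the components of $\Gamma[\bar U]$. By (a),
$$\delta(U)=\sum_i\delta(C_i)=\sum_i\delta'(C_i)\ge\delta'(U).$$
When $U$ is a single vertex the roles of the graphs can be exchanged, so $\delta(\{v\})=\delta'(\{v\})$. The number of edges of $\Gamma$ between distinct vertices $u,v\in V$ is
$$\tfrac12\bigl(\delta(\{u\})+\delta(\{v\})-\delta(\{u,v\})\bigr).$$
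If this number is positive, the inequality applies to $U=\{u,v\}$ and shows that $\Gamma'$ has at least as many edges between $u$ and $v$. By symmetry, the two numbers agree for all $u\ne v$.

It now follows from (b) that each side carries the same number of loops in both graphs. Hence so does $V=S\cup\bar S$, and so does each vertex $v$, because $V-\{v\}$ is a disjoint union of sides. Since the degrees agree, the numbers of pendant edges at $v$ agree as well. Thus $R$ extends to a homeomorphism from $\Gamma$ to $\Gamma'$.
\end{proof}

\end{document}
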